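# A counting proof of the Lei–Palvannan codimension two formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei and Palvannan expressed the codimension two cycle cut out by two $p$-adic $L$-functions of a supersingular elliptic curve in terms of two Selmer modules and local correction terms. We give a short proof for all eight of their pairs. The only global duality input is the Greenberg–Wiles formula for finite Galois modules. By counting homomorphisms into finite modules, we show that the two sides of the duality are presented by one $(n+1)\times n$ matrix and its transpose. The theorem then follows from Cramer's rule.

## 1. Introduction

### 1.1. The theorem

Let $p$ be an odd prime and $E/\mathbb Q$ an elliptic curve with good reduction at $p$ and $a_p(E)=0$. Let $K$ be an imaginary quadratic field in which $p=\mathfrak p\mathfrak q$ splits. Let $K_\infty$ be its $\mathbb Z_p^2$-extension, $\Lambda=\mathbb Z_p[[\mathrm{Gal}(K_\infty/K)]]$, and $\kappa:G_K\to\Lambda^\times$ the tautological character.

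Hom and $\otimes$ are over the coefficient ring unless marked otherwise. We write $M^\vee$ for the Pontryagin dual, with $(\lambda f)(x)=f(\lambda x)$, and $M^*$ for the linear dual. For a pseudo-null module $M$, put
$$c_2(M)=\sum_{\operatorname{ht}Q=2}\operatorname{length}(M_Q)\,[Q].$$
Set
$$T=\mathrm{Ind}_K^{\mathbb Q}\big(T_pE\otimes_{\mathbb Z_p}\Lambda(\kappa^{-1})\big),\qquad D=T\otimes\Lambda^\vee,\qquad D^\star=\mathrm{Hom}_{\mathbb Z_p,\mathrm{cont}}(T,\mu_{p^\infty}).$$

Fix a finite set $\Sigma$ of places containing $p$, $\infty$, the bad primes of $E$ and the primes ramified in $K$. Let $G=\mathrm{Gal}(\mathbb Q_\Sigma/\mathbb Q)$ and $G_v=G_{\mathbb Q_v}$. Throughout, $v$ runs over the finite primes of $\Sigma$, and $l$ over those different from $p$. For $L\subset H^1(G_p,D)$, let $\mathrm{Sel}_L(D)$ be the group of classes in $H^1(G,D)$ that lie in $L$ at $p$ and vanish at every $l$. We use the same notation for $D^\star$.

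Since $p$ splits, $T|_{G_p}=T_{\mathfrak p}\oplus T_{\mathfrak q}$ and $H^1(G_p,D)=H_{\mathfrak p}\oplus H_{\mathfrak q}$, where
$$H_{\mathfrak r}=H^1(G_p,T_{\mathfrak r}\otimes\Lambda^\vee)=\bigoplus_{w\mid\mathfrak r}H^1(K_{\infty,w},E[p^\infty]).$$
Let $H^\pm_{\mathfrak r}$ be the Kummer image of $\bigoplus_{w\mid\mathfrak r}E^\pm(K_{\infty,w})\otimes_{\mathbb Z_p}\mathbb Q_p/\mathbb Z_p$. Here $E^\pm$ are the plus and minus subgroups of Kobayashi and Kim in the formal group $\hat E$; see [LP, §6.1].

The four *signed conditions* are $H_{\mathfrak p}^\bullet\oplus H_{\mathfrak q}^\circ$, for $\bullet,\circ\in\{+,-\}$. *Greenberg's condition* consists of the classes whose component in $H_{\mathfrak q}$ is unramified. Let $\{L_1,L_2\}$ be either two signed conditions that differ in exactly one sign, or a signed condition and Greenberg's condition. There are eight such pairs.

Put $L=L_1+L_2$. Let $\mathcal L\subset H^1(G_p,T)$ correspond to $(L^\vee)^*$ under the natural isomorphism $H^1(G_p,T)=(H^1(G_p,D)^\vee)^*$, which is recalled in Lemma 4. As in [LP, §3], define
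$$\mathcal Z=\mathrm{Sel}_{L_1\cap L_2}(D)^\vee,\qquad \mathcal Z^\star=\mathrm{Sel}_{\mathcal L^\perp}(D^\star)^\vee,$$
where $\perp$ refers to local Tate duality. Let $W_l$ be the maximal pseudo-null submodule of $H^0(G_l,D)^\vee$.

**Theorem 1.** *Suppose that $\mathrm{Sel}_{L_i}(D)^\vee$ is torsion with characteristic ideal $(\theta_i)$ for $i=1,2$, and that $\theta_1,\theta_2$ have no common irreducible factor. Then there are ideals $(\theta_1,\theta_2)\subset J\subset I\subset\Lambda$ with*
$$J/(\theta_1,\theta_2)\cong\mathcal Z,\qquad I/J\cong\bigoplus_lW_l,\qquad \mathrm{Ext}^2_\Lambda(\Lambda/I,\Lambda)\cong\mathcal Z^\star,$$
*and $I$ is the Fitting ideal of $\mathcal Z^\star$. The modules $\mathcal Z$ and $\mathcal Z^\star$ are pseudo-null, and*
$$c_2\big(\Lambda/(\theta_1,\theta_2)\big)=c_2(\mathcal Z)+c_2(\mathcal Z^\star)+\sum_lc_2(W_l).\tag{1}$$

The main conjectures assumed in [LP] say that these Selmer modules are torsion and that the $\theta_i$ may be taken to be the corresponding $p$-adic $L$-functions. So (1) is [LP, Theorem 1].

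### 1.2. Earlier proofs, and what is new

I know of two earlier proofs.

* **Lei and Palvannan** [LP] follow the method of Bleher, Chinburg, Greenberg, Kakde, Pappas, Sharifi and Taylor [B+]. They use weak Leopoldt, and Greenberg's theorems on the surjectivity of global-to-local maps and on the absence of pseudo-null submodules. They then compute the cokernel of the map to a reflexive hull, using Nekovář's duality spectral sequences and Poitou–Tate duality.
* **Kataoka** [Ka2, Corollary 3.2] recovers the four pairs that do not involve Greenberg's condition. He derives them from a much more general equivariant theory, which also gives exact sequences closely related to the filtration in Theorem 1. His proof uses arithmetic perfect complexes, their determinants, and duality in the derived category.

What is new here is the proof. One count of cocycles (Proposition 5) and two elementary lemmas (§2) replace all the global machinery just listed. We use no Selmer complexes, spectral sequences or global $H^2$, and no result of [LP]. The correction terms $W_l$ appear directly in the construction, without being dualized.

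The proof occupies §§2–5. Section 6 is a supplement. It proves the abstract version [LP, Theorem 4.3] without its two hypotheses of finite projective dimension.

Several ideas are borrowed. Lemma 2 is Lovász's counting argument [Lo]. Comparing Selmer groups by counting at finite level goes back to Greenberg [Gr], and to Mazur and Rubin [MR, §4.1] over principal Artinian rings. Transposed presentations were used in Iwasawa theory by Jannsen [Ja]. The rank one module $\mathrm{Sel}_L(D)^\vee$ comes from [B+] and [LP]. The determinant step is the classical Hilbert–Burch argument, which also underlies [Ka1, Proposition 2.1].

### 1.3. The results we quote

For a finite Galois module $A$ of $p$-power order, let $A'$ be its Cartier dual. The groups $H^1(G,A)$ and $H^1(G_v,A)$ are finite.

**(T) Tate's local theorems** [NSW, §§7.2–7.3]. Let $F/\mathbb Q_v$ be finite. The pairing between $H^1(F,A)$ and $H^1(F,A')$ is perfect. In the limit, so is the pairing between $H^1(G_v,T)$ and $H^1(G_v,D^\star)$. Moreover
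$$|H^1(F,A)|=|H^0(F,A)|\cdot|H^0(F,A')|\cdot|A|^{\epsilon},$$
where $\epsilon=[F:\mathbb Q_p]$ if $v=p$, and $\epsilon=0$ otherwise.

**(GW) The Greenberg–Wiles formula** [NSW, (8.7.9)]. Let $A$ be a finite $G$-module of $p$-power order. Given subgroups $S_v\subset H^1(G_v,A)$, let $H^1_S(A)\subset H^1(G,A)$ be the Selmer group they define. Then
$$\frac{|H^1_S(A)|}{|H^1_{S^\perp}(A')|}=\frac{|A^G|}{|A'^{\,G}|\cdot|A^{G_{\mathbb R}}|}\prod_v\frac{|S_v|}{|A^{G_v}|}.$$

**(K) The local plus/minus theory.** For $\mathfrak r\in\{\mathfrak p,\mathfrak q\}$,
$$(H_{\mathfrak r}^\pm)^\vee\cong\Lambda,\qquad H_{\mathfrak r}^++H_{\mathfrak r}^-=H_{\mathfrak r}.$$
The first statement is [Ki, Proposition 2.11], induced from the decomposition group. The second combines $E^++E^-=\hat E$ [Ki, Proposition 2.6] with the surjectivity of the Kummer map [CG, Proposition 4.3]. These purely local results are also inputs to [LP]. Kim assumes $p>3$; for all odd $p$, see [Ka2, Propositions 4.3 and 4.4], with unramified degree $p^\infty$.

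## 2. Recognizing a transpose by counting

In §§2–3, $(R,\mathfrak m)$ is a complete Noetherian local normal domain of characteristic zero, with finite residue field of characteristic $p$. For Theorem 1, take $R=\Lambda$. In this section all modules are finitely generated.

The ring $R$ is the intersection of its localizations $R_{\mathfrak h}$ at height one primes. This has two standard consequences.

* **(N1)** The cokernel of an injection $R^n\to R^b$ has no nonzero pseudo-null submodule. Indeed, if a vector lies in the image at every $\mathfrak h$, its unique preimage lies in $\bigcap R_{\mathfrak h}^n=R^n$.
* **(N2)** If $N\to P$ has torsion kernel and pseudo-null cokernel, then $P^*=N^*$. Indeed, a functional on $N$ extends uniquely to a map $P\to\operatorname{Frac}R$, whose values lie in every $R_{\mathfrak h}$.

**Lemma 2.** *If $|\mathrm{Hom}(U,M)|=|\mathrm{Hom}(V,M)|$ for all $R$-modules $M$ of finite order, then $U\cong V$. The same holds if $|U\otimes M|=|V\otimes M|$ for all such $M$.*

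*Proof.* Sort homomorphisms by their image. Induction on $|M|$ shows that $U$ and $V$ have equally many surjections onto each finite $M$. Hence the finite sets of surjections $U\to V/\mathfrak m^jV$ are nonempty. An element of their inverse limit is a map $U\to V$, which is surjective by Nakayama's lemma.

By symmetry there is a surjection $V\to U$. A surjective endomorphism of a Noetherian module is injective, so $U\cong V$. The last assertion follows from $(U\otimes M)^\vee=\mathrm{Hom}(U,M^\vee)$. ∎

**Lemma 3.** *Suppose that $\operatorname{rank}U\le e$ and that*
$$|\mathrm{Hom}(U,M)|=|M|^e\,|Y\otimes M|$$
*for all finite $M$. Then there is an injective matrix $B:R^n\to R^{n+e}$ with $\operatorname{coker}B\cong U$ and $\operatorname{coker}B^t\cong Y$.*

*Proof.* Choose any presentation $B:R^a\to R^b$ of $U$, and put $Y'=\operatorname{coker}B^t$. The integer $s=a+e-b$ is nonnegative, since $b-a\le\operatorname{rank}U$. The exact sequence
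$$0\to\mathrm{Hom}(U,M)\to M^b\xrightarrow{B^t}M^a\to Y'\otimes M\to0$$
gives $|Y'\otimes M|=|M|^s|Y\otimes M|$. By Lemma 2, $Y'\cong Y\oplus R^s$.

The kernel of $R^a\to Y'\to R^s$ is a free direct summand of rank $n=a-s=b-e$. It contains the image of $B^t$, with quotient $Y$. So after a change of basis the last $s$ columns of $B$ vanish. Deleting them gives a matrix with the required cokernels. It is injective because $\operatorname{rank}U\le e$. ∎

## 3. The count

In this section $T$ is any free $R$-module of rank $d$ with a continuous action of $G$. Let $d^+$ be the rank of $T^{G_{\mathbb R}}$. Put $D=T\otimes R^\vee$ and $D^\star=T^*(1)\otimes R^\vee$, and assume that
$$H^0(G,D)=H^0(G,D^\star)=0.$$

For $\mathcal G=G$ or $G_v$, let $N_{\mathcal G}=Z^1(\mathcal G,D)^\vee$ be the dual of the module of continuous cocycles. The dual $\partial$ of the coboundary map fits into an exact sequence
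$$0\to H^1(\mathcal G,D)^\vee\to N_{\mathcal G}\xrightarrow{\ \partial\ }T^*\to H^0(\mathcal G,D)^\vee\to0.\tag{2}$$
The module $N_{\mathcal G}$ is finitely generated, because $Z^1(\mathcal G,D[\mathfrak m])$ is finite. We write $N=N_G$ and $N_v=N_{G_v}$.

**Lemma 4.** *Let $M$ be finite or equal to $R$. Functorially in $M$,*
$$Z^1(\mathcal G,T\otimes M)=\mathrm{Hom}(N_{\mathcal G},M),$$
*and the coboundary map on $T\otimes M=\mathrm{Hom}(T^*,M)$ is composition with $\partial$. If $H^0(\mathcal G,D)=0$, then*
$$H^0(\mathcal G,T\otimes M)=0,\qquad H^1(\mathcal G,T\otimes M)=\mathrm{Hom}(H^1(\mathcal G,D)^\vee,M).$$

*Proof.* For finite $M$ we have $T\otimes M=\mathrm{Hom}(M^\vee,D)$. A cocycle with these values is the same thing as a linear map $M^\vee\to Z^1(\mathcal G,D)$. Dualizing gives the first assertion, and the case $M=R$ follows by taking the limit over $R/\mathfrak m^j$. If $H^0(\mathcal G,D)=0$, then (2) is a split short exact sequence, which gives the rest. ∎

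A *frame* at $v$ is a factorization
$$N_v\xrightarrow{\ \pi_v\ }P_v\longrightarrow T^*$$
of $\partial$ through a free module $P_v$ of finite rank $r_v$. It defines two local conditions:

* $S_v(D)\subset H^1(G_v,D)$ is the annihilator of $\ker\pi_v\subset H^1(G_v,D)^\vee$.
* $S_v(T)\subset H^1(G_v,T)$ consists of the classes of cocycles in the image of $P_v^*\to N_v^*=Z^1(G_v,T)$.

**Proposition 5.** *Choose a frame at each $v$. Let $X$ be the dual of the Selmer group of $D$ with conditions $S_v(D)$. Let $Y$ be the dual of the Selmer group of $D^\star$ with conditions $S_v(T)^\perp$. Then there is an exact sequence*
$$0\to X\to U\to\bigoplus_v\operatorname{coker}\pi_v\to0$$
*such that, for every finite $M$,*
$$|\mathrm{Hom}(U,M)|=|M|^e\,|Y\otimes M|,\qquad e=\sum_v(r_v-d)-d^+.$$

*Proof.* **Construction of $U$.** Let $\rho:\bigoplus N_v\to N$ be dual to restriction, and let $\pi=\bigoplus\pi_v$. Form the pushout
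$$\widetilde U=\operatorname{coker}\Big(\bigoplus_vN_v\xrightarrow{(\rho,-\pi)}N\oplus\bigoplus_vP_v\Big).$$
The map $N\to\widetilde U$ has kernel $\rho(\ker\pi)$ and cokernel $\operatorname{coker}\pi$.

The maps from $N$ and the $P_v$ to $T^*$ induce a map $\widetilde U\to T^*$. By (2), it is already surjective on $N$. Let $U$ be its kernel, so that $\widetilde U\cong U\oplus T^*$. Then $H^1(G,D)^\vee\to U$ has the same kernel and cokernel as $N\to\widetilde U$. Since $X=H^1(G,D)^\vee/\rho(\ker\pi)$, we obtain the exact sequence.

**Counting homomorphisms.** Put $A=T\otimes M$, so that $A'=\mathrm{Hom}(M,D^\star)$. By Lemma 4, $A^G=A'^{\,G}=0$. Also $|A^{G_{\mathbb R}}|=|M|^{d^+}$, as $p$ is odd.

Let $C_v$ be the image of $\mathrm{Hom}(P_v,M)\to Z^1(G_v,A)$, and let $S_v$ be the image of $C_v$ in $H^1(G_v,A)$. Since $\partial$ factors through $P_v$, the group $C_v$ contains every coboundary. Therefore
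$$|C_v|=|S_v|\cdot|A|/|A^{G_v}|.$$

By Lemma 4, a homomorphism $\widetilde U\to M$ is a cocycle $c\in Z^1(G,A)$ together with a preimage of each $c|_{G_v}$ in $\mathrm{Hom}(P_v,M)$. Such preimages exist exactly when $[c]\in H^1_S(A)$. There are $|A|\cdot|H^1_S(A)|$ such cocycles, and each has $|M|^{r_v}/|C_v|$ preimages at $v$. Dividing by $|\mathrm{Hom}(T^*,M)|=|A|$ and applying (GW), we get
$$|\mathrm{Hom}(U,M)|=|H^1_S(A)|\prod_v|M|^{r_v-d}\,\frac{|A^{G_v}|}{|S_v|}=|M|^e\,|H^1_{S^\perp}(A')|.$$

**The dual Selmer group.** Because $P_v$ is free, $\mathrm{Hom}(P_v,M)=P_v^*\otimes M$. So $S_v$ is generated by the classes $z\otimes m$ with $z\in S_v(T)$ and $m\in M$. The map $T\to A$, $t\mapsto t\otimes m$, is Cartier dual to evaluation at $m$, written $\mathrm{ev}_m:A'\to D^\star$. Hence
$$\langle z\otimes m,c'\rangle=\langle z,\mathrm{ev}_m(c')\rangle\qquad\text{for }c'\in H^1(G_v,A').$$
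Thus $c'\in S_v^\perp$ if and only if $\mathrm{ev}_m(c')\in S_v(T)^\perp$ for all $m$.

Lemma 4, applied to $T^*(1)$ and $M^\vee$, says that evaluation identifies $H^1(G,A')$ with $\mathrm{Hom}(M,H^1(G,D^\star))$. Therefore
$$H^1_{S^\perp}(A')=\mathrm{Hom}(M,Y^\vee)=(Y\otimes M)^\vee.\qquad∎$$

## 4. Local facts about $E$

Return to the setting of §1.1. There $d=4$, and $d^+=2$ because complex conjugation interchanges the two summands of the induced module.

**Lemma 6.**

(a) *$H^0(G_p,D)=H^0(G_p,D^\star)=0$.*

(b) *$L_1^\vee$ and $L_2^\vee$ are free of rank $d^+$, and $L^\vee$ is free of rank $d^++1$.*

(c) *$H^0(G_l,D)^\vee$ and $H^1(G_l,D)^\vee$ are torsion.*

(d) *The preimage $P_l$ of $W_l$ under $T^*\to H^0(G_l,D)^\vee$ is free of rank $d$.*

*Proof.* (a) As $G_p$-modules, $D[\mathfrak m]\cong D^\star[\mathfrak m]\cong E[p]^2$. The reduction is supersingular, so $E[p]=\hat E[p]$. Since $p$ is odd, $\hat E$ has no nonzero torsion point over an unramified extension of $\mathbb Q_p$ [Si, IV.6.1]. So $D$ and $D^\star$ have no nonzero inertia invariants at $p$. This proves (a). By inflation–restriction, it also shows that Greenberg's condition is $H_{\mathfrak p}\oplus0$.

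(b) For finite $M$, part (a), Lemma 4 and (T) give
$$|\mathrm{Hom}(H_{\mathfrak r}^\vee,M)|=|H^1(G_p,T_{\mathfrak r}\otimes M)|=|M|^2.$$
By Lemma 2, $H_{\mathfrak r}^\vee\cong\Lambda^2$. Together with (K), this shows that each of the five conditions has dual $\Lambda^2$. For each of the eight pairs, (K) shows that $L$ is of the form $H_{\mathfrak p}\oplus H_{\mathfrak q}^\pm$ or $H_{\mathfrak p}^\pm\oplus H_{\mathfrak q}$. So $L^\vee\cong\Lambda^3$.

(c) A prime $\eta\mid l$ of $K$ is unramified in $K_\infty$ and does not split completely in the cyclotomic $\mathbb Z_p$-extension. Its decomposition group is therefore isomorphic to $\mathbb Z_p$. Let $\gamma$ be a generator and $\Lambda_\eta=\mathbb Z_p[[\gamma-1]]$; then $\Lambda$ is flat over $\Lambda_\eta$. Choose a place $w\mid\eta$ of $K_\infty$. Shapiro's lemma gives
$$H^i(G_l,D)^\vee=\bigoplus_{\eta\mid l}\Lambda\otimes_{\Lambda_\eta}V^i_\eta,\qquad V^i_\eta=H^i(K_{\infty,w},E[p^\infty])^\vee.$$
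It suffices to show that $V^0_\eta$ and $V^1_\eta$ are finitely generated over $\mathbb Z_p$. This is clear for $V^0_\eta$. By (T), $|H^1(F,E[p])|\le p^4$ for every finite $F/\mathbb Q_l$. So $H^1(K_{\infty,w},E[p])$ is finite, and hence so is $V^1_\eta/pV^1_\eta$.

(d) The $\mathbb Z_p$-torsion of $V^0_\eta$ is finite. For large $a$ it is killed by the coprime elements $p^a$ and $\gamma^{p^a}-1$, so it induces a pseudo-null $\Lambda$-module.

The quotient of $V^0_\eta$ by this torsion is $\mathbb Z_p$-free. If $\gamma$ acts on it by the matrix $\Phi$, it is presented over $\Lambda_\eta$ by the square matrix $\gamma-\Phi$, which has nonzero determinant. By (N1), the $\Lambda$-module it induces has no nonzero pseudo-null submodule.

The sum over $\eta$ of these last induced modules is therefore $H^0(G_l,D)^\vee/W_l=T^*/P_l$. It is torsion of projective dimension at most one, so $P_l$ is free of rank $d$. ∎

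## 5. Proof of Theorem 1

**Step 1: the frames.** At $p$, let $\pi_p$ be the quotient map from $N_p$ to
$$P_p=N_p\big/\big(H^1(G_p,D)/L\big)^\vee.$$
By (2) and Lemma 6(a), there is a split exact sequence $0\to L^\vee\to P_p\to T^*\to0$. So $P_p$ is free of rank $d+d^++1$, and
$$S_p(D)=L,\qquad S_p(T)=(L^\vee)^*=\mathcal L.$$

At $l$, take $P_l\subset T^*$ from Lemma 6(d), with $\pi_l=\partial$. The kernel of $\pi_l$ is the torsion module $H^1(G_l,D)^\vee$, and its cokernel is $W_l$. So $S_l(D)=0$. By (N2), $S_l(T)=H^1(G_l,T)$, and hence $S_l(T)^\perp=0$.

Proposition 5 now applies with $X=\mathrm{Sel}_L(D)^\vee$, $Y=\mathcal Z^\star$ and $e=1$. It gives a module $U\supset X$ with
$$U/X\cong\bigoplus_lW_l.\tag{3}$$

**Step 2: two elements of $X$.** By Lemma 6(b), $(L/L_i)^\vee=\ker(L^\vee\to L_i^\vee)$ is free of rank one. Let $x_i\in X$ be the image of a generator. Dualizing
$$0\to\mathrm{Sel}_{L_i}(D)\to\mathrm{Sel}_L(D)\to L/L_i$$
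gives
$$X/\Lambda x_i=\mathrm{Sel}_{L_i}(D)^\vee,\qquad X/(\Lambda x_1+\Lambda x_2)=\mathcal Z.\tag{4}$$
By (3) and (4), $U/\Lambda x_i$ is torsion with characteristic ideal $(\theta_i)$. In particular $\operatorname{rank}U\le1$.

**Step 3: the determinant.** Lemma 3 gives an injective $(n+1)\times n$ matrix $B$ with
$$U=\operatorname{coker}B,\qquad \mathcal Z^\star\cong\operatorname{coker}B^t.$$
Define $\delta:U\to\Lambda$ by $\delta(x)=\det(B\mid\tilde x)$, where $\tilde x\in\Lambda^{n+1}$ is any lift of $x$. The square matrix $(B\mid\tilde x_i)$ presents $U/\Lambda x_i$. Hence $\delta(x_i)$ equals $\theta_i$ up to a unit.

By Cramer's rule, the matrix $(B\mid\tilde x\mid\tilde y)$ kills its vector of signed maximal minors. In $U$ this says
$$\delta(x)\,y=\delta(y)\,x.$$
So $\ker\delta$ is killed by both $\theta_1$ and $\theta_2$. It is therefore pseudo-null, and it is zero by (N1).

Put $I=\delta(U)$ and $J=\delta(X)$. By (3) and (4),
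$$J/(\theta_1,\theta_2)\cong\mathcal Z,\qquad I/J\cong\bigoplus_lW_l.$$
The ideal $I$ is generated by the maximal minors of $B$, so it is the Fitting ideal of $\mathcal Z^\star$. Dualizing the resolution
$$0\to\Lambda^n\xrightarrow{B}\Lambda^{n+1}\to\Lambda\to\Lambda/I\to0$$
gives $\mathrm{Ext}^2_\Lambda(\Lambda/I,\Lambda)=\operatorname{coker}B^t\cong\mathcal Z^\star$. All these modules are killed by $(\theta_1,\theta_2)$, so they are pseudo-null.

**Step 4: lengths.** Let $Q$ be a height two prime, with residue field $k$. The ring $\Lambda_Q$ is regular, hence Gorenstein, of dimension two. So $\mathrm{Ext}^i_{\Lambda_Q}(k,\Lambda_Q)$ is $k$ for $i=2$ and zero otherwise. By induction on length, $\mathrm{Ext}^2_{\Lambda_Q}(-,\Lambda_Q)$ preserves the length of modules of finite length.

Thus $c_2(\Lambda/I)=c_2(\mathcal Z^\star)$. Adding $c_2$ along $(\theta_1,\theta_2)\subset J\subset I\subset\Lambda$ gives (1). ∎

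## 6. Supplement: the abstract version

Lei and Palvannan deduce their Theorem 1 from a statement over Gorenstein normal domains [LP, Theorem 4.3]. Properties (a)–(c) of Lemma 6 are among the conditions they assume or derive in [LP, §3]. They also assume that $\mathrm{Sel}_L(D)^\vee$ and the $H^0(G_l,D)^\vee$ have finite projective dimension at every height two prime. Neither of these two assumptions is needed.

**Theorem 7.** *Let $R$ and $T$ be as in §3, with $R_Q$ Gorenstein for every height two prime $Q$. Let $L_1,L_2\subset H^1(G_p,D)$ be submodules with sum $L$, and assume (a), (b) and (c) of Lemma 6. Suppose that $\mathrm{Sel}_{L_i}(D)^\vee$ is torsion with divisor $\operatorname{div}(\theta_i)$, where $\theta_1,\theta_2\in R$ lie in no common height one prime. Then (1) holds over $R$.*

*Proof.* The module $P_l\subset T^*$ still has rank $d$, but it need not be free. Choose $r_l$ generators of $P_l^*$. They define an injection $P_l\to R^{r_l}$ through which the inclusion $P_l\subset T^*$ factors. This gives a frame $N_l\to R^{r_l}\to T^*$ with $S_l(D)=0$ and $S_l(T)=H^1(G_l,T)$, as in Step 1.

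Put $C=\bigoplus_lR^{r_l}/P_l$. By construction, $\mathrm{Ext}^1(C,R)=0$. Since $T^*/P_l$ has no nonzero pseudo-null submodule, $(P_l)_Q$ has depth two at each height two prime $Q$. As $R_Q$ is Gorenstein, [BH, Theorem 3.3.10] gives
$$\mathrm{Ext}^2(C,R)_Q=\bigoplus_l\mathrm{Ext}^1(P_l,R)_Q=0.$$

Keep the frame at $p$ from Step 1. Proposition 5 gives modules $X\subset U_0\subset U$ with
$$U_0/X\cong\bigoplus_lW_l,\qquad U/U_0\cong C,\qquad e=1+\operatorname{rank}C.$$
Step 2 gives $x_1,x_2\in X$ satisfying (4), so $U_0/Rx_i$ is torsion with divisor $\operatorname{div}(\theta_i)$. Hence $\operatorname{rank}U\le e$. By Lemma 3 and (N1), $U$ has rank $e$ and no nonzero pseudo-null submodule, and $\mathcal Z^\star\cong\mathrm{Ext}^1(U,R)$.

It follows that $U_0$ has rank one. At each height one prime it is generated by $x_1$ or $x_2$, so it is free there. Its torsion submodule is therefore pseudo-null, hence zero.

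Embed $U_0$ in $\operatorname{Frac}R$ by $x_1\mapsto\theta_1$, and let $I$ be the image. Comparing divisors shows that $I_{\mathfrak h}=R_{\mathfrak h}$ at every height one prime. Hence $I\subset R$, and $x_2$ maps to a unit multiple of $\theta_2$. Thus
$$c_2\big(R/(\theta_1,\theta_2)\big)=c_2(\mathcal Z)+\sum_lc_2(W_l)+c_2(R/I).$$

Finally, $0\to I\to U\to C\to0$ gives an exact sequence
$$0\to\mathcal Z^\star\to\mathrm{Ext}^1(I,R)\to\mathrm{Ext}^2(C,R).$$
The middle term is $\mathrm{Ext}^2(R/I,R)$, and the last term vanishes at every height two prime. So $\mathcal Z^\star$ is pseudo-null, and $c_2(\mathcal Z^\star)=c_2(R/I)$ as in Step 4. ∎
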